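\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{set}[prop]{Setting}
\newtheorem{rem}[prop]{Remark}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{ex}[prop]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\Ap}{\mathit{Ap}}
\newcommand{\ord}{\operatorname{ord}}
\newenvironment{pf}{\noindent Proof.\ }{\quad$\diamond$\par\medskip}

\begin{document}

\begin{center}
{\LARGE On the Hilbert function of semigroup rings\\[1mm] with nearly maximal embedding dimension.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\rule{\textwidth}{1pt}
\begin{abstract}
\noindent Let $R=k[[S]]$ be a numerical semigroup ring of multiplicity $e$ and embedding dimension $v$. Oneto and Tamone described the Ap\'ery set of $S$ when $e\le v+4$ and the Hilbert function $H_R$ decreases, and concluded that such a ring is never Gorenstein. We give a short, self-contained proof of these results, based on a graph with $e-v$ edges attached to $S$. We also recover the bound $e\ge 13$ for $e=v+3$ and the classification for $e=13$. In the Gorenstein case the argument gives more: $H_R$ is non-decreasing whenever $e\le v+5$. An explicit family with $e=v+6$ shows that this is optimal.
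\end{abstract}
\noindent\rule{\textwidth}{1pt}

\smallskip
\noindent{\footnotesize {\it Keywords}: Numerical semigroup, Hilbert function, Ap\'ery set, Gorenstein ring.\\
{\it Mathematics Subject Classification}: Primary 14H20; Secondary 13H10.}

\setcounter{section}{-1}
\section{Introduction.}

The Hilbert function $H_R(h)=\dim_k \m^h/\m^{h+1}$ of a one-dimensional Cohen--Macaulay local ring $(R,\m,k)$ starts with $1$ and the embedding dimension $v$, and eventually equals the multiplicity $e$. In between it need not be monotone. It is non-decreasing if the associated graded ring is Cohen--Macaulay, if $v\le 3$ \cite{el}, or if $e\le v+2$ (see \cite{ro}). On the other hand, Molinelli and Tamone \cite{mt} found a semigroup ring with $e=v+3=13$ whose Hilbert function decreases.

For $R=k[[S]]$, the usual approach \cite{pt,cjz,ddm} is to compare two subsets $C_h,D_h$ of $S$. In this way Oneto and Tamone \cite{ot} obtained:
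\begin{itemize}
\item a characterization of the decrease of $H_R$ for $v=e-3$, with the bound $e\ge13$ and the classification for $e=13$ \cite[4.2, 4.3, 4.6]{ot};
\item corresponding characterizations for $v=e-4$ \cite[4.9, 4.10]{ot};
\item the monotonicity of $H_R$ for Gorenstein semigroup rings with $v\ge e-4$ \cite[4.11]{ot}.
\end{itemize}
The last statement is a case of a question of Rossi \cite[Problem 4.9]{ro}, whose general answer is negative \cite{ost}. The proof in \cite{ot}, the only one we know, rests on the main theorem of \cite{ddm} and on a long case analysis of the supports of maximal representations.

Our purpose is to prove these results directly. We replace $C_h$ and $D_h$ by a single set $B_h$ with $e-H_R(h-1)$ elements (Section 1). We write each element of $B_h$ in one preferred way as a sum of $h$ non-zero elements of $S$, {\it not required to be generators}. The preferred sums are closed under taking partial sums, so they are governed by the sums of length two, which form a graph with $e-v$ edges. If $e-v\le5$, the function $H_R$ can decrease only when this graph has two loops joined by an edge (Section 2). For $e-v\le4$ there is then room for at most one more edge, and the structure of the relevant sets $B_h$ can be read off (Section 3). Section 4 derives the three groups of results above. We do not need, and do not reprove, the auxiliary results of \cite[Sections 2, 3]{ot} in which $e-v$ is unbounded.

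Several ingredients are borrowed. The count in (\ref{B}.1) is the classical formula $e-H_R(h)=\operatorname{length}(\m^{h+1}/x\m^h)$, with $x$ superficial (see \cite{rv}), and (\ref{B}.3) is an analogue of \cite[Lemma 1.11]{pt}. Choosing lexicographically extremal representatives goes back to Macaulay \cite{ma}, whose growth theorem was applied to Ap\'ery sets in \cite{eli}. The closest precedent is \cite{ddm}, where, following \cite{cjz}, injections $D_h\to C_h$ are built from maximal representations ordered lexicographically. The packing argument in (\ref{thirteen}.2) is standard for Sidon sets \cite[Section 3.1]{kt}. The proofs of (\ref{thirteen}.1) and (\ref{class}) are essentially those of \cite{ot}.

Finally, in a symmetric semigroup two joined loops force $e-v\ge6$. Hence Gorenstein semigroup rings with $v\ge e-5$ have non-decreasing Hilbert function (\ref{gor}); this proof uses only Sections 1 and 2. Example \ref{sharp} shows that $5$ cannot be replaced by $6$. To our knowledge these two facts are new.

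\section{Preliminaries.}

\begin{set}\label{setting}\rm
Let $k$ be a field, $S$ a numerical semigroup and $R=k[[S]]$. Put $M=S\setminus\{0\}$ and $e=\min M$. Let $v$ be the number of minimal generators of $S$, and $f$ the largest integer not in $S$.
\begin{enumerate}
\item $hM$ is the set of sums of $h$ elements of $M$, with $0M=S$, and $\ord(s)=\max\{h\mid s\in hM\}$. We have $H_R(h)=|hM\setminus(h+1)M|$. We say that $H_R$ {\it decreases at level} $h$ if $H_R(h)<H_R(h-1)$. Since $H_R(0)=1$, this requires $h\ge2$.
\item $\Ap=S\setminus(e+S)$ is the {\it Ap\'ery set}; it consists of the least element of $S$ in each class modulo $e$. Its elements of order $h$ form the set $\Ap_h$. Thus $\Ap_1$ is the set of minimal generators other than $e$, and $R'=R/t^eR$ has Hilbert function $H_{R'}=[1,|\Ap_1|,|\Ap_2|,\dots]$.
\item $R$ is Gorenstein if and only if $S$ is {\it symmetric}, i.e.\ for every integer $x$ exactly one of $x$, $f-x$ lies in $S$ \cite{ku}. In that case $w=e+f=\max \Ap$ satisfies $w-s\in \Ap$ for all $s\in \Ap$.
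\item For $h\ge1$ put
$$B_h=hM\setminus\big(e+(h-1)M\big).$$
The sets used in \cite{ot} are $C_h=\{s\in B_h\mid \ord(s)=h\}$ and $D_h=\{s\in S\mid \ord(s)=h-1,\ \ord(s+e)>h\}$.
\end{enumerate}
\end{set}

\begin{lemma}\label{B}
\begin{enumerate}
\item $|B_{h+1}|=e-H_R(h)$. Hence $H_R$ decreases at level $h$ if and only if $|B_{h+1}|>|B_h|$.
\item $B_1=\Ap\setminus\{0\}$, \ $B_2=\Ap\cap 2M$, \ $|B_2|=e-v$, \ and \ $C_2=\Ap_2$.
\item If $m_1,\dots,m_h\in M$ and $m_1+\dots+m_h\in B_h$, then the sum of any $j\ge1$ of the $m_i$ lies in $B_j$.
\item $C_h=B_h\setminus B_{h+1}$ and $D_h+e=B_{h+1}\setminus B_h$. In particular $|B_{h+1}|-|B_h|=|D_h|-|C_h|$.
\end{enumerate}
\end{lemma}
\begin{pf}
{\it 1.} The set $hM\setminus(e+hM)$ has one element in each class modulo $e$. It is the disjoint union of $hM\setminus(h+1)M$ and $B_{h+1}$.

{\it 2.} This follows from the definitions, from $e\notin 2M$, and from {\it 1} with $h=1$.

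{\it 3.} If the partial sum were in $e+(j-1)M$, the whole sum would be in $e+(h-1)M$.

{\it 4.} An element of $B_h$ is not in $e+hM$, so it lies in $B_{h+1}$ exactly when its order exceeds $h$. Moreover, $s\in B_{h+1}\setminus B_h$ means that $s\in(h+1)M$ and $s-e\in(h-1)M\setminus hM$.
\end{pf}

\section{Analysis of $B_h$ via standard words.}

\begin{set}\label{words}\rm
An {\it $h$-word} is a multiset of $h$ elements of $M$, written in square brackets. For instance $[a^ib^j]$ has $i$ entries $a$ and $j$ entries $b$, and its sum is $ia+jb$. For two $h$-words, write $X\prec Y$ if the least integer having different multiplicities in $X$ and $Y$ occurs more often in $X$. This is a total order, and it is preserved when the same entries are added to both words.
\begin{enumerate}
\item The {\it standard word} of $s\in B_h$ is the $\prec$-least $h$-word with sum $s$. Let $W_h$ be the set of these words, so that $|W_h|=|B_h|$.
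\item Let $\Gamma$ be the graph with vertex set $M$ and edge set $W_2$. It has $e-v$ edges, counting loops. A vertex $a$ is {\it looped} if $[a,a]\in W_2$. A {\it linked pair} consists of two distinct looped vertices joined by an edge.
\end{enumerate}
\end{set}

\begin{lemma}\label{sub}
\begin{enumerate}
\item A non-empty subword of a standard word is standard. In particular, any two entries of a standard word form an edge of $\Gamma$, and a repeated entry is looped.
\item If $a$ is looped, then $[a,a]$ is the only $2$-word with sum $2a$. Moreover $a\in \Ap_1$ and $2a\in \Ap_2$.
\end{enumerate}
\end{lemma}
\begin{pf}
{\it 1.} The sum of a subword of length $j$ lies in $B_j$ by (\ref{B}.3). If a smaller $j$-word had the same sum, substituting it would make the whole word smaller.

{\it 2.} Any other $2$-word with sum $2a$ has an entry less than $a$, and so would precede $[a,a]$. If $a=p+q$ with $p,q\in M$, then $[p,q+a]$ would be such a word; so $\ord(a)=1$. If $2a\in 3M$, there would be such a word with an entry in $2M$; so $\ord(2a)=2$. Finally $a\in B_1$ and $2a\in B_2$ lie in $\Ap$.
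\end{pf}

\begin{prop}\label{link}
If $e-v\le5$ and $H_R$ decreases, then $\Gamma$ contains a linked pair.
\end{prop}
\begin{pf}
Suppose that there is no linked pair. By (\ref{sub}.1), a standard word then involves at most one looped vertex. For each $h\ge2$ we define an injection $W_{h+1}\to W_h$, which contradicts (\ref{B}.1).

If $X\in W_{h+1}$ has a repeated entry $a$, delete one copy of $a$. The resulting word is standard and $a$ is its only looped vertex, so it determines $X$.

The entries of any other $X\in W_{h+1}$ span a complete graph on $h+1$ vertices. Since $\Gamma$ has at most five edges, $h=2$ and $X$ is a triangle. It suffices to send these triangles to distinct edges with no looped end. If there is only one, it has at most one looped vertex, and we take a suitable side. Otherwise two triangles use up all five edges. Then there is no loop and no third triangle, and any two edges will do.
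\end{pf}

\section{Structure of $B_2$, $B_3$, $B_4$.}

Given distinct $a,b\in M$, we write $L_h=\{ha,\,(h-1)a+b,\,\dots,\,hb\}$. This set has $h+1$ elements.

\begin{thm}\label{str}
Assume that $e-v\le4$ and that $H_R$ decreases, and let $\ell$ be the least level at which it does. Then there are distinct $a,b\in \Ap_1$ such that one of the following holds, with $c\in M\setminus\{a,b\}$ and all unions disjoint:
$$\begin{array}{rllll}
{\rm (I)}& e-v=3,& \ell=2,& B_2=L_2,& B_3=L_3;\\
{\rm (II)}& e-v=4,& \ell=2,& B_2=L_2\cup\{a+c\},& B_3=L_3\cup\{2a+c\};\\
{\rm (III)}& e-v=4,& \ell=2,& B_2=L_2\cup\{2c\},& B_3=L_3\cup\{3c\},\quad c \mbox{ looped};\\
{\rm (IV)}& e-v=4,& \ell=3,& B_2=L_2\cup\{z\},& B_3=L_3,\quad B_4=L_4.
\end{array}$$
All the words $[a^ib^j]$ with $1\le i+j\le \ell+1$ are standard. Each element of $L_2$ is the sum of only one $2$-word, and $L_2\subseteq \Ap_2$.
\end{thm}
\begin{pf}
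Let $a,b$ be a linked pair, given by (\ref{link}). Besides $[a,a]$, $[a,b]$ and $[b,b]$, the graph $\Gamma$ has at most a fourth edge. Let $P_h$ be the set of standard $h$-words with all entries in $\{a,b\}$, and let $q_h=|W_h\setminus P_h|$.

{\it Step 1: $1\ge q_2\ge q_3\ge\cdots$.} Let $h\ge3$, and let $X\in W_h$ have an entry $c\notin\{a,b\}$. Together with any other entry of $X$, this entry forms the fourth edge. So the other entries are all equal, and hence looped. Up to exchanging $a$ and $b$, either the fourth edge is $[a,c]$ and $X=[a^{h-1}c]$, or it is $[c,c]$ and $X=[c^h]$. Thus $q_h\le1$, and $q_h\le q_{h-1}$ by (\ref{sub}.1).

{\it Step 2: $P_{\ell+1}$ contains every word $[a^rb^{\ell+1-r}]$.} By Step 1 and (\ref{B}.1), $|P_{\ell+1}|>|P_\ell|$. Suppose that $[a^rb^{\ell+1-r}]\notin P_{\ell+1}$. Delete an $a$ from the words of $P_{\ell+1}$ with more than $r$ entries $a$, and delete a $b$ from those with fewer. This injects $P_{\ell+1}$ into $P_\ell$, a contradiction.

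{\it Step 3.} By Step 2 and (\ref{sub}.1), $|B_h|=h+1+q_h$ for $2\le h\le \ell+1$. So for $2\le h\le\ell$, the function $H_R$ decreases at level $h$ exactly when $q_{h+1}=q_h$. If $q_2=q_3$, then $\ell=2$, and Step 1 gives (I), (II) or (III). Otherwise $q_2=1$ and $q_3=q_4=0$, so $\ell=3$ and (IV) holds.

{\it Step 4.} By (\ref{sub}.2), $a,b\in \Ap_1$, and the last assertion holds for $2a$ and $2b$. Say $a<b$, and let $[p,q]$, with $p\le q$, be a second word with sum $a+b$. As $[a,b]$ is standard, $a<p<b$. Both $a+p+q$ and $b+p+q$ lie in $L_3\subseteq B_3$. By (\ref{B}.3),
$$2a<a+p<a+b<b+p<2b$$
are five elements of $B_2$, which is impossible. So $[a,b]$ is the only $2$-word with sum $a+b$. Neither of its entries is in $2M$, hence $\ord(a+b)=2$.
\end{pf}

The next lemma lets us pass from the sets $B_h$ to the sets $C_h$ and $D_h$.

\begin{lemma}\label{four}
If $s=m_1+m_2+m_3+m_4\in B_3$ with $m_i\in M$, then $s-m_i\in B_2\cap 3M$ for each $i$. In particular, if $B_2=\Ap_2$, then $C_3=B_3=D_2+e$.
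\end{lemma}
\begin{pf}
Merge two summands other than $m_i$ and apply (\ref{B}.3). If $B_2=\Ap_2$, then $B_2\cap 3M=\emptyset$. It follows that $B_3\cap 4M=\emptyset$ and $B_2\cap B_3=\emptyset$, and (\ref{B}.4) applies.
\end{pf}

\section{Decrease of the Hilbert function: the cases $v=e-3$, $v=e-4$ and the Gorenstein case.}

\subsection{Case $v=e-3$.}

\begin{thm}\label{three}
For $v=e-3$ the following are equivalent:
\begin{enumerate}
\item $H_R$ decreases.
\item $H_R$ decreases at level $2$.
\item $H_{R'}=[1,e-4,3]$, and there are distinct $a,b\in \Ap_1$ with
$$C_2=\{2a,\,a+b,\,2b\},\qquad D_2+e=C_3=\{3a,\,2a+b,\,a+2b,\,3b\}.$$
\end{enumerate}
\end{thm}
\begin{pf}
If $H_R$ decreases, we are in case (I) of (\ref{str}). Then $B_2=L_2=\Ap_2$, and (\ref{four}) gives {\it 3}. Condition {\it 3} gives $|D_2|>|C_2|$, hence {\it 2}, and {\it 2} implies {\it 1}.
\end{pf}

\begin{prop}\label{thirteen}
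Assume that $v=e-3$ and that $H_R$ decreases. With $a,b$ as in $(\ref{three})$:
\begin{enumerate}
\item $e,\ a,\ b,\ 3a-e,\ 2a+b-e,\ a+2b-e,\ 3b-e$ are distinct minimal generators of $S$.
\item $e\ge13$.
\end{enumerate}
\end{prop}
\begin{pf}
{\it 1.} The last four numbers form $D_2$, so they have order $1$. Say $a<b$. Since $e<a$, the only possible coincidence is $3a-e=b$; suppose that it occurs. The element $g=a+(a+2b-e)$ of $2M$ exceeds $2b=\max B_2$, so $g-e\in M$. Then $3b-e=a+(g-e)\in 2M$, a contradiction.

{\it 2.} By {\it 1}, the set $\{0,a,b\}\cup L_2\cup D_2$ consists of ten elements of $\Ap$. Hence
$$\mbox{the ten numbers $ia+jb$ with $i,j\ge0$ and $i+j\le3$ are pairwise incongruent modulo $e$.}\eqno(*)$$
The formal expressions $x+y-z$ with $x,y,z\in\{0,a,b\}$ reduce to the following twelve:
$$0,\ \ a,\ \ b,\ \ -a,\ \ -b,\ \ 2a,\ \ 2b,\ \ a+b,\ \ a-b,\ \ b-a,\ \ 2a-b,\ \ 2b-a.$$
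A congruence $x+y-z\equiv x'+y'-z'$ can be rewritten as $x+y+z'\equiv x'+y'+z$, and by $(*)$ it holds only if it is a formal identity. So the twelve numbers are pairwise incongruent, and $e\ge12$. Their sum is $4(a+b)$. If $e=12$, this sum would be congruent to $0+1+\dots+11=66$ modulo $12$, but $4$ does not divide $66$.
\end{pf}

The example of \cite{mt} attains this bound. All such examples have the following form.

\begin{prop}\label{class}
Let $e=13$ and $v=10$. Then $H_R$ decreases if and only if the minimal generators of $S$ are
$$e,\ \ a,\ \ b,\ \ 3a-e,\ \ 2a+b-e,\ \ a+2b-e,\ \ 3b-e,\ \ 2a+2b-\alpha e,\ \ 3a+b-\beta e,\ \ 3a+2b-\gamma e$$
for some integers $a,b,\alpha,\beta,\gamma$ with $b\equiv4a \pmod{13}$. In this case $2\le\alpha<\gamma$ and $2\le\beta<\gamma$. Writing $a=\kappa e+p$ and $b=\kappa'e+4p$ with $1\le p\le12$, we also have $\kappa\ge1$, $-2\le\kappa'\le4\kappa-2$ and $4\kappa'>3\kappa-p$.
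\end{prop}
\begin{pf}
If these are the minimal generators, then $L_3\subseteq B_3$. So $|B_3|>3=|B_2|$ and $H_R$ decreases.

Conversely, let $H_R$ decrease, and write $b\equiv ra \pmod{13}$ with $0\le r\le12$. By $(*)$ the numbers
$$0,\ 1,\ 2,\ 3,\ r,\ r+1,\ r+2,\ 2r,\ 2r+1,\ 3r$$
are distinct modulo $13$, so $4\le r\le10$. The values $r=5,6,7,8,9$ give respectively $3r\equiv2$, $2r+1\equiv0$, $2r\equiv1$, $2r\equiv3$, $3r\equiv1$. So $r$ is $4$ or $10$. Since $4\cdot10\equiv1$, we may assume $r=4$ after exchanging $a$ and $b$. The three missing classes are those of $10a\equiv2a+2b$, $7a\equiv3a+b$ and $11a\equiv3a+2b$. As $B_2=L_2$, their Ap\'ery elements are minimal generators.

For the inequalities, note that a minimal generator is smaller than every element of $2M$ in its class. Comparing the last three generators with
$$b+(2a+b-e),\quad b+(3a-e),\quad a+(2a+2b-\alpha e),\quad b+(3a+b-\beta e)$$
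gives the conditions on $\alpha,\beta,\gamma$. In the same way $b<a+(3a-e)$ and $3a-e<b+(3b-e)$. Together with $a,b>e$, these give the conditions on $\kappa,\kappa'$.
\end{pf}

\subsection{Case $v=e-4$.}

Suppose that $v=e-4$ and $H_R$ decreases. By (\ref{str}), it decreases at level $2$ or $3$, and $B_2=L_2\cup\{z\}$ with $L_2\subseteq \Ap_2$. If $z$ had order at least $4$, a partial sum of $z$ would be a second element of $\Ap\cap3M$. So $H_{R'}$ is $[1,e-5,4]$ or $[1,e-5,3,1]$, and we treat these two cases in turn.

\begin{thm}\label{fourzero}
For $v=e-4$ and $|\Ap_2|=4$ the following are equivalent:
\begin{enumerate}
\item $H_R$ decreases at level $2$.
\item There are distinct $a,b,c\in \Ap_1$ such that, with disjoint unions,
$$\begin{array}{rll}
\mbox{either}& \Ap_2=L_2\cup\{a+c\},& C_3=D_2+e=L_3\cup\{2a+c\},\\
\mbox{or}& \Ap_2=L_2\cup\{2c\},& C_3=D_2+e=L_3\cup\{3c\}.
\end{array}$$
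\end{enumerate}
\end{thm}
\begin{pf}
Here $B_2=\Ap_2$, so $C_3=D_2+e=B_3$ by (\ref{four}). Under {\it 1} we are in case (II) or (III) of (\ref{str}), and $c\in \Ap_1$ because $a+c$, respectively $2c$, lies in $\Ap_2$. Under {\it 2} we have $|B_3|=5>|B_2|$.
\end{pf}

\begin{thm}\label{threeone}
For $v=e-4$, $|\Ap_2|=3$ and $|\Ap_3|=1$ the following are equivalent:
\begin{enumerate}
\item $H_R$ decreases.
\item $H_R$ decreases at a level $h\le3$.
\item There are distinct $a,b\in \Ap_1$ such that $\Ap_2=L_2$, \ $\Ap_3\subseteq C_3=L_3$, and
$$\begin{array}{rl}
\mbox{either}& D_2+e=\{4a,\,2a+b,\,a+2b,\,3b\}\ \mbox{ and }\ \Ap_3=\{3a\},\\
\mbox{or}& D_3+e=\{4a,\,3a+b,\,2a+2b,\,a+3b,\,4b\}.
\end{array}$$
\end{enumerate}
\end{thm}
\begin{pf}
Condition {\it 3} gives $|D_h|=h+2>|C_h|$ for $h=2$ or $h=3$; note that $4a\notin C_3$. So {\it 3} implies {\it 2}, and {\it 2} implies {\it 1}.

Assume {\it 1}. By (\ref{str}), $\Ap_2=L_2$ and $B_2=L_2\cup\{z\}$, where $\Ap_3=\{z\}$. Write $z$ as a sum of three elements of $M$. Any two of them add up to an element of $B_2\setminus\{z\}=L_2$. By the uniqueness in (\ref{str}), all three lie in $\{a,b\}$. In particular $z\in L_3$.

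Now let $s\in B_3\cap4M$, and write $s$ as a sum of four elements of $M$. By (\ref{four}), each of them equals $s-z$. Hence
$$z=3m\quad\mbox{and}\quad s=4m,\qquad\mbox{where }m=s-z\in\{a,b\}.\eqno(**)$$
We claim that $s\notin L_3$. Otherwise, taking $m=a$, we get $jb=(j+1)a$ for some $j\in\{1,2,3\}$. Then $a<b$ and $3b\in a+2M$, which is impossible because $[b,b,b]$ is standard. The case $m=b$ is symmetric. This proves that $L_3\subseteq C_3$.

In case (IV) we obtain $C_3=B_3=L_3$, so $D_3+e=B_4=L_4$ by (\ref{B}.4). Case (III) does not occur, since $2c\in \Ap_2$ by (\ref{sub}.2). In case (II) we have $z=a+c$, and $(**)$ applied to $s=2a+c=a+z$ gives $z=3a$ and $s=4a$. Then $C_3=L_3$, and $D_2+e=B_3\setminus B_2$ is as stated.
\end{pf}

\begin{rem}\rm
The statements in the arXiv version of \cite{ot} need two small corrections, made above. In the second alternative of \cite[4.9]{ot}, the element $n_i+n_k$ should be $n_i+n_j$, our $a+b$. In \cite[4.10]{ot}, the condition $3n_i\in \Ap_3$ can be required only for $h=2$, as \cite[Example 3.5.3]{ot} shows.
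\end{rem}

\subsection{The Gorenstein case.}

\begin{thm}\label{gor}
Every Gorenstein ring $R=k[[S]]$ with $v\ge e-5$ has non-decreasing Hilbert function.
\end{thm}
\begin{pf}
Suppose that $H_R$ decreases. By (\ref{link}) there is a linked pair $a,b$, so $2a,\,a+b,\,2b\in B_2$. Put $N=(a+M)\cap(b+M)\subseteq 2M$. By (\ref{sub}.2), neither $2a$ nor $2b$ lies in $N$.

Let $w=\max \Ap$, so that $w>a+b$. By symmetry of $S$, the numbers $w-a$ and $w-b$ are non-zero elements of $\Ap$. Hence $w\in N$, and so $w\ne2a,2b$. By symmetry again, $w-2a$, $w-a-b$ and $w-2b$ lie in $M$. This says that $w-a$ and $w-b$ belong to $N$. Neither of them equals $a+b$, for then the other would be $2a$ or $2b$. Therefore
$$2a,\quad a+b,\quad 2b,\quad w-a,\quad w-b,\quad w$$
are six distinct elements of $\Ap\cap2M=B_2$, while $|B_2|=e-v\le5$.
\end{pf}

In the following example $B_2$ consists of exactly six such elements. It was suggested by the duplication along a canonical ideal used in \cite{ost}. Semigroups built on a few small generators with distinct sums also appear in \cite{ef}.

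\begin{ex}\label{sharp}\rm
Let $e\ge31$, $A=\{e,\,e+1,\,e+6\}$ and $f=4e-1$. With intervals taken in $\mathbb Z$, put
$$S=\{0\}\cup A\cup\big([2e,\infty)\setminus\{3e-7,\ 3e-2,\ 3e-1,\ 4e-1\}\big).$$
The four omitted numbers are the $f-x$ with $x\in A\cup\{0\}$. So for each integer $x$, exactly one of $x$ and $f-x$ lies in $S$. Let $hA$ be the set of sums of $h$ elements of $A$. Then $2A\subseteq[2e,2e+12]\subseteq S$, and any other sum of two non-zero elements of $S$ is at least $3e$ and differs from $f$. Thus $S$ is a symmetric semigroup of multiplicity $e$.

Translating by $e$ and by $e+1$, one finds successively
$$2M=2A\cup\big([3e,\infty)\setminus\{f\}\big),\qquad hM=hA\cup[(h+1)e,\infty)\quad\mbox{for }h\ge3.$$
For $h\le5$, the set $hA=he+\{i+6j\mid i,j\ge0,\ i+j\le h\}$ has $\binom{h+2}{2}$ elements, all less than $(h+1)e$. Therefore
$$\begin{array}{ll}
H_R(1)=3+(e-3)-6=e-6,\qquad& H_R(2)=6+(e-1)-10=e-5,\\[1mm]
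H_R(3)=10+e-15=e-5,& H_R(4)=15+e-21=e-6.
\end{array}$$
So $R$ is Gorenstein, $v=e-6$, and $H_R$ decreases at level $4$. For $e=31$ we get $H_R=[1,25,26,{\bf 26,25},\dots]$.
\end{ex}

\end{document}
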